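\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\sumN}{\sum_{i=1}^N}
\newcommand{\var}{\text{var}}

\begin{document}

\title{\bf A Shorter Tale of Two by Two Tables:\\ The Sharp Variance Bound from the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

The sharp lower bound of Ding and Dasgupta (2016) for the variance of binary unit-level causal effects is proved in one displayed line. The square of each effect equals its absolute value, so the bound is the triangle inequality, and monotonicity is its equality case. No cell counts, optimization or separate treatment of positive and negative average effects is needed. The argument is then applied to factorial designs, where it gives a bound that is attained for all marginal distributions.

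\section{\bf Introduction}

Randomization-based inference for the average causal effect goes back to Neyman (1923). His variance formula contains the variance of the unit-level effects, which the data cannot identify, and the usual remedy is to replace that term by zero. Robins (1988) saw that one can do better with binary outcomes, and Aronow et al. (2014) obtained sharp bounds for general outcomes. In the binary case, Theorem 1 of Ding and Dasgupta (2016) gives the best lower bound in closed form and identifies all the populations that attain it. That theorem underlies their improved variance estimators for the risk difference, the log risk ratio and the log odds ratio.

The original proof solves a linear program over the cells of a two by two table. Later treatments use the Fr\'echet--Hoeffding bounds (Ding and Miratrix 2019) or inequalities among marginal and pairwise counts (Lu 2019a, b). In this note, we work with the unit-level effects $\tau_i\in\{-1,0,1\}$ themselves. If $\tau$ is their average, then
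$$
\frac1N\sumN\tau_i^2=\frac1N\sumN|\tau_i|\ \ge\ |\tau|,
$$
and subtracting $\tau^2$ gives the bound together with its equality case.

Section 2 sets up the notation. Section 3 states the theorem and compares the proof with earlier ones, Section 4 extends it to factorial effects, and Section 5 concludes. The proofs are in Appendix A and use no outside results.

\section{\bf Potential outcomes and estimands}

Consider $N\ge2$ units. Unit $i$ has fixed potential outcomes $Y_i(1),Y_i(0)\in\{0,1\}$ under treatment and control, and the array of all these values is called the Science. Its margins are $p_t=\sumN Y_i(t)/N$ for $t=0,1$. The unit-level effects $\tau_i=Y_i(1)-Y_i(0)$ have mean and variance
$$
\tau=\frac1N\sumN\tau_i=p_1-p_0,\qquad
S_\tau^2=\frac1{N-1}\sumN(\tau_i-\tau)^2=\frac{N}{N-1}\left(\frac1N\sumN\tau_i^2-\tau^2\right).
$$

\begin{definition}
The Science is \emph{monotone} if $\tau_i\ge0$ for every $i$, or $\tau_i\le0$ for every $i$.
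\end{definition}

Suppose that complete randomization assigns $N_1$ units to treatment and $N_0=N-N_1$ to control. Neyman (1923) showed that the difference in observed proportions, $\widehat\tau$, has variance
\begin{equation}\label{eq::neyman}
\var(\widehat\tau)=\frac{S_1^2}{N_1}+\frac{S_0^2}{N_0}-\frac{S_\tau^2}{N},
\end{equation}
where $S_t^2=Np_t(1-p_t)/(N-1)$. Only the last term is not determined by the margins, so a lower bound for it reduces the conservativeness of the inference. Formula (\ref{eq::neyman}) serves here as motivation and does not enter the proofs.

\section{\bf Neymanian inference for the average causal effect}

\subsection{\bf The sharp bound and monotonicity}

The following statement includes the inequality, the equality condition and the sharpness claim of the original paper.

\begin{theorem}[Ding and Dasgupta 2016]\label{thm::main}
Every binary Science satisfies
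\begin{equation}\label{eq::bound}
\frac{S_\tau^2}{N}\ \ge\ \frac{|\tau|(1-|\tau|)}{N-1},
\end{equation}
and the two sides agree exactly when the Science is monotone. For any margins $p_1,p_0\in\{0,1/N,\ldots,1\}$, some Science with these margins attains the bound.
\end{theorem}

The proof shows that the left side of (\ref{eq::bound}) exceeds the right side by
$$
\frac{1}{N(N-1)}\left(\sumN|\tau_i|-\Big|\sumN\tau_i\Big|\right).
$$
The bound therefore loses only what cancels between positive and negative effects, and monotonicity says that nothing cancels. As an illustration, take $200$ units, of which $110$ have effect $1$ and $10$ have effect $-1$. The mean absolute effect is $0.6$ and $\tau=0.5$. Thus $S_\tau^2=(200/199)(0.6-0.25)\approx0.352$, against a lower bound of $(200/199)(0.5-0.25)\approx0.251$.

\subsection{\bf Connection to earlier proofs}\label{sec::earlier}

Ding and Dasgupta (2016) first express $S_\tau^2$ through $\tau$ and the proportion $p_{01}$ of units with effect $-1$. They minimize $p_{01}$ over all tables with the given margins, substitute the solution $\max(-\tau,0)$, and read the equality case from two vertices, one for each sign of $\tau$. Ding and Miratrix (2019) use the same parametrization, with the Fr\'echet--Hoeffding bounds giving the range of $p_{01}$. Aronow et al. (2014) invoke Hoeffding's extremal coupling theorem, whose conclusion must then be evaluated for binary margins.

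Two earlier arguments are closer to ours. Lu (2019b), simplifying Lu (2019a), expands the sum of squared effects into marginal and pairwise counts. He proves two one-sided inequalities for these counts from the fact that $x^2\pm x\ge0$ for integers $x$, each with its own equality condition, and then converts back. With two treatments, these inequalities amount to $\sum_i\tau_i^2\ge\pm\sum_i\tau_i$.

The other argument comes from statistical physics. An integer-valued $X$ with mean $k+\theta$, where $k$ is an integer and $0\le\theta<1$, satisfies
$$
\var(X)=\theta(1-\theta)+E\{(X-k)(X-k-1)\}\ge\theta(1-\theta).
$$
This is the inequality of Yamada (1961), as proved in Kuna et al. (2007). It also implies (\ref{eq::bound}). For that purpose one determines $k$ and $\theta$ from $\tau$, checks that $\theta(1-\theta)=|\tau|(1-|\tau|)$, and translates the equality condition for each of $k=-1,0,1$.

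Table \ref{tb::compare} lists what each route requires. Writing $\tau_i^2=|\tau_i|$ removes these steps. The term $|\tau|$ appears directly, with no need to assemble it from two signs, and the equality case of the triangle inequality is already Definition 1.

\begin{table}[ht]
\centering\small
\caption{Routes to Theorem \ref{thm::main}}\label{tb::compare}
\begin{tabular}{|l|l|l|}
\hline
Source & Auxiliary quantities & Main step\\
\hline
Ding and Dasgupta (2016) & four cell proportions & linear program, two vertices\\
Ding and Miratrix (2019) & cell counts & Fr\'echet--Hoeffding bounds\\
Aronow et al. (2014) & quantile functions & extremal coupling theorem\\
Lu (2019b) & marginal and pairwise counts & two one-sided inequalities\\
Yamada (1961) & integer and fractional parts & quadratic identity, three cases\\
This note & none & triangle inequality\\
\hline
\end{tabular}
\end{table}

\section{\bf General factorial effects}

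Because the proof never tabulates the Science, it extends to more treatments with little change. Let $Y_i(1),\ldots,Y_i(J)\in\{0,1\}$ be the potential outcomes under $J$ treatments, with margins $p_1,\ldots,p_J$. Given signs $h_j\in\{-1,1\}$ and a constant $c>0$, put
$$
\tau_i=c\sum_{j=1}^Jh_jY_i(j),
$$
and let $\tau$ and $S_\tau^2$ be the mean and variance of these effects as before. The main effects and interactions of a $2^K$ design have this form, with $J=2^K$ and $c=2^{-(K-1)}$.

\begin{theorem}\label{thm::factorial}
Write $\tau/c=k+\theta$, with $k$ an integer and $0\le\theta<1$. Then
\begin{equation}\label{eq::factorial}
\frac{S_\tau^2}{N}\ \ge\ \frac{c^2\,\theta(1-\theta)}{N-1},
\end{equation}
with equality exactly when $\tau_i/c\in\{k,k+1\}$ for every $i$. For any margins $p_1,\ldots,p_J\in\{0,1/N,\ldots,1\}$, some Science with these margins attains the bound.
\end{theorem}

Both ingredients of Theorem \ref{thm::factorial} are known in other settings. The inequality is Yamada's, and our attaining construction is the wrap-around rule of McNaughton (1959). Sums of Bernoulli variables concentrated on two adjacent integers also appear in work on the convex order, for example Mutti and Semeraro (2023). For general outcomes, Gao et al. (2024) treat the corresponding bound by multi-marginal optimal transport.

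Lu (2019a, b) bounds $S_\tau^2/N$ below by $\max(c|\tau|-\tau^2,0)/(N-1)$. This coincides with (\ref{eq::factorial}) when $|\tau|\le c$. For $|\tau|>c$ it is zero, whereas (\ref{eq::factorial}) is positive unless $\tau/c$ is an integer. His inequality is valid, but the claim in the arXiv versions that it is sharp for all margins needs this qualification. For example, take a $2^2$ design with even $N$, signs $(-1,-1,1,1)$ and margins $(0,0,1,1/2)$. Half of the effects must equal $1/2$ and the other half must equal $1$. Hence $S_\tau^2/N=1/\{16(N-1)\}$, which matches (\ref{eq::factorial}), while Lu's bound is zero.

\section{\bf Discussion}

We have reduced Theorem 1 of Ding and Dasgupta (2016), including its equality case, to the identity $\tau_i^2=|\tau_i|$ and one use of the triangle inequality. Their improved variance estimators can use it without change. Their remaining theorems, on posterior moments and asymptotic distributions, are separate results that we have not revisited.

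The underlying fact $\sum_i\tau_i^2\ge|\sum_i\tau_i|$ is equivalent to the bound and is present in other notation in earlier work, most visibly in Lu (2019b). Our contribution to Theorem \ref{thm::main} is the direct route. We have not seen the proof written this way, although an argument so short may have been noticed before.

\appendix
\section{\bf Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm::main}]
Each $\tau_i$ is $-1$, $0$ or $1$, so $\tau_i^2=|\tau_i|$. By the triangle inequality,
$$
\frac{N-1}{N}\,S_\tau^2\;=\;\frac1N\sumN|\tau_i|-\tau^2\;\ge\;|\tau|-\tau^2,
$$
which is (\ref{eq::bound}). Equality holds exactly when no two $\tau_i$ have opposite signs, which is monotonicity.

To attain the bound, set $Y_i(t)=1$ for $i\le Np_t$ and $Y_i(t)=0$ otherwise. This Science has the prescribed margins, and it is monotone because one column dominates the other.
\end{proof}

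\begin{proof}[Proof of Theorem \ref{thm::factorial}]
The numbers $e_i=\tau_i/c-k$ are integers with mean $\theta\ge0$. Since $e_i^2\ge|e_i|\ge e_i$,
$$
\frac{N-1}{Nc^2}\,S_\tau^2=\frac1N\sumN e_i^2-\theta^2\ \ge\ \theta-\theta^2,
$$
with equality exactly when $e_i^2=e_i$, that is, $e_i\in\{0,1\}$, for every $i$.

For attainment, let $Z_i(j)=Y_i(j)$ if $h_j=1$ and $Z_i(j)=1-Y_i(j)$ if $h_j=-1$. Then $\tau_i/c$ is the $i$th row total of the binary array $Z$, minus the number of negative signs. Prescribing the margins amounts to prescribing the column totals $m_1,\ldots,m_J\in\{0,\ldots,N\}$ of $Z$.

Start from an array of zeros, and deal $m_1+\cdots+m_J$ ones to the rows in the cyclic order $1,\ldots,N,1,\ldots$. Put the first $m_1$ in column $1$, the next $m_2$ in column $2$, and so on. No cell is used twice because $m_j\le N$, and the row totals differ by at most one. If $a$ is the smallest of the integers $\tau_i/c$, then all of them lie in $\{a,a+1\}$ and their mean lies in $[a,a+1)$. Therefore $a=k$, and equality holds in (\ref{eq::factorial}).
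\end{proof}

\section*{\bf References}
\begin{description}\itemsep=-\parsep

\item Aronow, P. M., Green, D. P., and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. {\it The Annals of Statistics}, {\bf 42}, 850--871.

\item Ding, P. and Dasgupta, T. (2016). A potential tale of two-by-two tables from completely randomized experiments. {\it Journal of the American Statistical Association}, {\bf 111}, 157--168. arXiv:1501.02389.

\item Ding, P. and Miratrix, L. W. (2019). Model-free causal inference of binary experimental data. {\it Scandinavian Journal of Statistics}. arXiv:1705.08526.

\item Gao, Z., Ge, S., and Qian, J. (2024). Bridging multiple worlds: multi-marginal optimal transport for causal partial-identification problem. arXiv:2406.07868.

\item Kuna, T., Lebowitz, J. L., and Speer, E. R. (2007). Realizability of point processes. {\it Journal of Statistical Physics}, {\bf 129}, 417--439. arXiv:math-ph/0612075.

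\item Lu, J. (2019a). Sharpening randomization-based causal inference for $2^2$ factorial designs with binary outcomes. {\it Statistical Methods in Medical Research}. arXiv:1711.04432.

\item Lu, J. (2019b). Improved Neymanian analysis for $2^K$ factorial designs with binary outcomes. {\it Statistica Neerlandica}. arXiv:1803.04503.

\item McNaughton, R. (1959). Scheduling with deadlines and loss functions. {\it Management Science}, {\bf 6}, 1--12.

\item Mutti, A. and Semeraro, P. (2023). Symmetric Bernoulli distributions and minimal dependence copulas. arXiv:2309.17346.

\item Neyman, J. (1923). On the application of probability theory to agricultural experiments. Essay on principles. Section 9. Translated in {\it Statistical Science} (1990), {\bf 5}, 465--472.

\item Robins, J. M. (1988). Confidence intervals for causal parameters. {\it Statistics in Medicine}, {\bf 7}, 773--785.

\item Yamada, M. (1961). Geometrical study of the pair distribution function in the many-body problem. {\it Progress of Theoretical Physics}, {\bf 25}, 579--594.

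\end{description}

\end{document}
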